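\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}{Construction}
\newcommand{\case}[2]{\begin{quote}\textbf{Case #1.} #2\end{quote}}

\begin{document}
\title{Universal graphs with a forbidden subgraph:\\ a finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a finite connected graph $C$, and call a graph \emph{$C$-free} if none of its subgraphs is a copy of $C$. A countable $C$-free graph is \emph{weakly universal} if it contains a copy of each countable $C$-free graph, and \emph{strongly universal} if these copies can be taken to be induced. We call $C$ \emph{favorable} if a weakly universal $C$-free graph exists. Our results are all negative, so they apply to strong universality as well.

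The problem is to list the favorable graphs. F\"uredi and Komj\'ath showed that a 2-connected favorable graph is complete \cite{fk}. The favorable trees are the paths and the near-paths: existence is in \cite{kmp,ct}, and the converse is the theorem of Cherlin and Shelah \cite{tree}. Between these extremes lie the bow-tie \cite{kom}, its relatives in \cite{css}, and certain unions of two complete graphs with one common vertex \cite{ct}. A survey is given in \cite{survey}.

Cherlin and Shelah have proposed a plan for the general case \cite{solid}. A \emph{block path} is a graph whose blocks are arranged in a line. A graph is \emph{pathlike} if it comes from a block path by attaching paths, at most one at each vertex. Their Pathlike Conjecture says that every favorable graph is pathlike. The other half of the plan is to decide which pathlike graphs are favorable. This looks like a problem about arbitrarily long sequences of blocks, and since ordinary paths of every length are favorable, one might expect the same of chains of triangles.

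We show that there are no such infinite families.

\begin{theorem}[Finiteness Theorem]\label{finite}
There is an absolute constant $c$ such that the $2$-core of every favorable pathlike graph has at most $c$ blocks.
\end{theorem}

The \emph{$2$-core} is what remains when vertices of degree one are deleted for as long as possible. One has to pass to it, because paths are favorable. One also has to count blocks rather than vertices, because complete graphs are favorable. Since the blocks of a favorable block path are complete \cite{solid}, the theorem implies that for each $s$ there are only \emph{finitely many} favorable pathlike graphs of minimum degree at least two which omit $K_s$.

The result behind Theorem~\ref{finite} does not assume that $C$ is pathlike. A connected graph is \emph{solid} if its blocks are complete, and a block is \emph{nontrivial} if it has at least three vertices. A \emph{corridor} is a line of blocks which touches the rest of the graph only at its two end vertices (Definition~\ref{corridor}).

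\begin{theorem}[Corridor Theorem]\label{main}
There is an absolute constant $c$ such that in a favorable solid graph, every corridor which begins and ends with a nontrivial block has at most $c$ blocks.
\end{theorem}

This limits the shape of every favorable solid graph, however it branches.

\begin{theorem}\label{log}
In a favorable solid graph on $n$ vertices, every block path contains $O(\log n)$ nontrivial blocks, with an absolute implied constant.
\end{theorem}

The closest earlier work is the manuscript \cite{blockpath}, which treats block paths without trivial blocks and excludes various short segments made of blocks of order at least four. In that setting it overlaps with our Case III, and it aims at exact bounds, which we do not. As far as we know, the candidates of arbitrary length left open by that project consist almost entirely of triangles. Theorem~\ref{finite} removes all but boundedly many lengths from any such list. For example, a chain of $25$ or more triangles is not favorable (Proposition~\ref{triangles}).

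One construction is used throughout. We cut a corridor of $C$ at a middle vertex into two arms, and keep a \emph{single} copy of the rest of $C$. At each vertex $x_i$ of an infinite sequence we attach both arms, but we route both of them through $x_{i+1}$. The obvious copy of $C$ then fails by exactly one coincidence of vertices. It follows that $x_i$ determines $x_{i+1}$ in any $C$-free extension, and a small variation in the arms encodes an arbitrary sequence of bits. The work lies in showing that there is no less obvious copy of $C$.

Several ingredients are borrowed. Pruning is due to Cherlin and Shelah \cite{tree,solid}, and so is the device of attaching part of $C$ to one vertex of infinite degree. The scheme of building uncountably many graphs and decoding them inside a universal one is the standard one, as in \cite{fk,tree}. Lemma~\ref{fixed}, an argument of Cantor--Bernstein type, does the job done by the isolated subspaces of \cite{tree}.

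We do not prove the Pathlike Conjecture, and we do not decide which of the boundedly long cores are favorable. The constant $c$ can be computed from the proof, and it is very large.

The paper is arranged as follows. In \S2 we collect the general tools. In \S3 we give the construction and try it on chains of triangles. The next three sections treat long runs of bridges, corridors made of bridges and triangles, and corridors with many large blocks. The theorems are assembled in \S7.

\section{Pruning, and a fixed point argument}

An \emph{embedding} is an isomorphism onto a subgraph, not necessarily induced. We write $|G|$ for the number of vertices of $G$. A block of a solid graph is a \emph{bridge}, a \emph{triangle}, or \emph{large}, according as its order is $2$, $3$, or at least $4$.

\begin{definition}\label{corridor}
Let $C$ be a finite connected graph.
\begin{enumerate}
\item A \emph{block path in $C$}, of \emph{length} $k$, is a sequence $F=(Y_1,\dots,Y_k)$ of distinct blocks with $Y_a\cap Y_{a+1}=\{v_a\}$, where $v_1,\dots,v_{k-1}$ are distinct. We also write $F$ for the union of these blocks. A \emph{segment} of $F$ is a consecutive subsequence.
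\item Choose distinct \emph{end vertices} $v_0\in Y_1$ and $v_k\in Y_k$, different from $v_1,\dots,v_{k-1}$. Then $F$ is a \emph{corridor} if no vertex of $F$ other than $v_0,v_k$ lies in a block outside $F$. It is \emph{proper} if $Y_1$ and $Y_k$ are nontrivial.
\item A \emph{corner} of $C$ with \emph{root} $v$ consists of a cut vertex $v$ and one component of $C-v$.
\end{enumerate}
\end{definition}

Nonconsecutive blocks of a block path are disjoint, and a segment of a corridor is a corridor. A corridor $F$ gives a decomposition
\[
C=B\cup F\cup B',\qquad B\cap F=\{w\},\quad B'\cap F=\{w'\},
\]
where $w=v_0$, $w'=v_k$, and $B,B'$ are disjoint connected graphs, possibly single vertices. We call $B$ and $B'$ the \emph{flanks} of $F$.

We quote two results. The first is the Pruning Induction Lemma of \cite{solid}, applied to the pointed graph $K_n$.

\begin{fact}[\cite{tree,solid}]\label{prune}
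Let $C$ be favorable and $n<|C|$. From each corner of order at most $n$, delete all vertices except the root. If an edge remains, the resulting graph is favorable.
\end{fact}

\begin{fact}[\cite{solid}]\label{solidity}
A favorable graph which is itself a block path is solid.
\end{fact}

Our graphs will contain exact copies of the two flanks. A copy of $C$ might use these in an unintended way, and the next two lemmas give us some control over this.

\begin{lemma}\label{fixed}
Let $C=A\cup B$ and $G=E\cup B$, where $A\cap B=E\cap B=\{w\}$, and where $A$, $B$ and $A-w$ are finite, nonempty and connected. If $C$ embeds in $G$, then there is an embedding $f$ such that either $f(w)\in E-w$, or else $f(w)=w$ and $f(A)\subseteq E$.
\end{lemma}

\begin{proof}
Start with an embedding $f$, and assume $f(w)\in B$. Define $g:C\to B$ by $g(x)=f(x)$ if $f(x)\in B$, and $g(x)=w$ otherwise. Then $g$ takes adjacent vertices to adjacent or equal vertices. Its periodic points form the set $P=g^N(C)$ for large $N$. So $P$ is connected, and $g$ permutes it.

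We claim that $w\in P$. If not, then $f=g$ on $P$. Let $r$ be the distance from $w$ to $P$. The ball of radius $r$ around $P$ is the same in $C$ and in $G$, and lies in $B$. The injection $f$ takes this finite ball into itself, and so permutes it. Thus $w$ is periodic after all.

Next, $f=g$ on $P$. The only point in doubt is the $p\in P$ with $g(p)=w$. If $P=\{w\}$, then $f(p)\in B$ by assumption. Otherwise $p$ has a neighbor in $P$, which $f$ takes into $B-w$, and again $f(p)\in B$. Hence $f$ permutes $P$.

Put $X=A-w$, and form $f(X),f^2(X),\dots$ for as long as these sets stay in $B$. Each is connected and disjoint from $P$, so each lies in $B-w$ or in $E-w$. They cannot all lie in $B$, since by injectivity a vertex of $X$ would then be periodic, and so belong to $B$. Let $j$ be least with $f^j(X)\subseteq E-w$. The vertex $f^j(w)\in P$ has a neighbor in $E-w$, so it equals $w$. Now $f^j$ on $A$, together with the identity on $B$, is the required embedding.
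\end{proof}

\begin{lemma}\label{middle}
Let $F=(Y_1,\dots,Y_k)$ be a corridor in a solid graph $C$, with flanks $B,B'$. Let $\Gamma=B\cup\Delta\cup B'$, where $\Delta\cap B=\{w\}$ and $\Delta\cap B'=\{w'\}$. Suppose that $C$ embeds in $\Gamma$.
\begin{enumerate}
\item Some embedding $f$ takes a block of $F$ into $\Delta$. If $B=\{w\}$, this block may be taken to be $Y_k$.
\item Let $F$ be a segment of a corridor $F^+$. Let $M$ be the maximal segment of $F^+$ which contains the block from (1) and is taken into $\Delta$ by $f$. Suppose that $M$ contains neither end block of $F^+$. Then $f$ takes the end vertices of $M$ to $w,w'$, and the flanks of $M$ into $B,B'$, in one order or the other. In particular, $M$ contains all blocks taken into $\Delta$, and $|M|\ge|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each block of $C$ goes into one of $B$, $\Delta$, $B'$.

(1) We may assume $|B|\le|B'|$. Apply Lemma~\ref{fixed} at $w'$, with $A=B\cup F$ and $E=B\cup\Delta$. In either outcome $Y_k$ goes into $B\cup\Delta$, which settles the case $B=\{w\}$. If no block of $F$ goes into $\Delta$, then all of $F$ goes into $B$. A flank which is not taken into $B$ must then contain $f^{-1}(w)$, so at least one flank is taken into $B$. But either flank together with $F$ has more than $|B|$ vertices.

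(2) Let $p$ be an end vertex of $M$. It lies in exactly one block outside $M$, and that block goes into $B$ or $B'$, say into $B$. Then $f(p)=w$. The flank of $M$ at $p$ stays connected when $p$ is removed, so it goes into $B$. The other end vertex must likewise go to $w'$, and its flank into $B'$. Counting vertices gives $|M|\ge|F|$.
\end{proof}

\section{Toward the Corridor Theorem}

\subsection{The construction}

Let $C$ be solid, and let $F=(Y_1,\dots,Y_k)$ be a proper corridor with flanks $B,B'$. Choose
\[
\alpha\in Y_1\setminus\{v_0,v_1\},\qquad \beta\in Y_k\setminus\{v_{k-1},v_k\}.
\]
Put $Z_1=Y_1\setminus\{\alpha,v_1\}$ and $Z_k=Y_k\setminus\{\beta,v_{k-1}\}$. For $1<a<k$, put $Z_a=Y_a\setminus\{v_{a-1},v_a\}$ if $Y_a$ is large, and $Z_a=\emptyset$ otherwise. The elements of the sets $Z_a$ are called \emph{hubs}. In particular $w$ and $w'$ are hubs. A block of $F$ which contains a hub has exactly two other vertices outside its set $Z_a$. Let $D$ be the subgraph of $C$ induced on $B$, $B'$ and the hubs.

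A \emph{left arm with split $j$} is a copy of $Y_1\cup\dots\cup Y_j$ in which every hub represents itself. A \emph{right arm with split $j$} is such a copy of $Y_{j+1}\cup\dots\cup Y_k$. The copy of $v_j$ is the \emph{base} of the arm, and the copy of $\alpha$ or $\beta$ is its \emph{tip}.

\begin{construction}\label{con}
Fix integers $j_0,j_1$ with
\[
3\le j_0,\qquad j_0+2\le j_1\le k-3.
\]
Let $\epsilon\in\{0,1\}^{\mathbb N}$. Begin with $D$ and new vertices $x_0,x_1,\dots$, called \emph{terminals}. For each $i$, add infinitely many arms of each of the following kinds, all with base $x_i$:
\begin{enumerate}
\item left arms with split $j_{\epsilon(i)}$ and tip $x_{i+1}$;
\item right arms with split $j_{\epsilon(i)}$ and tip $x_{i+1}$;
\item if $\epsilon(i)=1$, left arms with split $j_0$, each with a new tip. These are the \emph{loose} arms.
\end{enumerate}
Apart from hubs and terminals, each vertex of an arm is \emph{private}: it belongs to no other arm and lies outside $D$. The result is $\Gamma=\Gamma^\epsilon$.
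\end{construction}

Let $\Delta$ be the union of the arms, so that $\Gamma=B\cup\Delta\cup B'$ as in Lemma~\ref{middle}. Let $H$ be $\Delta$ with the hubs deleted. Each of our cases ends with the following observation.
\begin{quote}
$(*)$\quad A left arm and a right arm with the same base and the same split have the same tip.
\end{quote}
Indeed, a loose arm has split $j_0$, while the right arms at its base have split $j_1$.

The decoding can be done once for all cases.

\begin{lemma}\label{decode}
If every $\Gamma^\epsilon$ is $C$-free, then $C$ is not favorable.
\end{lemma}

\begin{proof}
Suppose that they all embed in a countable $C$-free graph $U$. As $D$ is finite, there are $\epsilon\ne\epsilon'$ whose embeddings $f,f'$ agree on $D\cup\{x_0\}$. Suppose $f(x_i)=f'(x_i)$. We show that $\epsilon(i)=\epsilon'(i)$ and $f(x_{i+1})=f'(x_{i+1})$. By induction this gives the contradiction $\epsilon=\epsilon'$.

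If, say, $\epsilon(i)=0$ and $\epsilon'(i)=1$, take the $f$-image of a right arm with base $x_i$. Among the infinitely many loose arms of $\Gamma^{\epsilon'}$ with base $x_i$, choose one whose private vertices are taken off this image by $f'$. Both arms have split $j_0$, so their images and $f(D)$ form a copy of $C$ in $U$. Hence $\epsilon(i)=\epsilon'(i)$.

If $f(x_{i+1})\ne f'(x_{i+1})$, choose a left arm of $\Gamma^\epsilon$ with base $x_i$ and tip $x_{i+1}$ whose $f$-image avoids $f'(x_{i+1})$. Then choose a right arm of $\Gamma^{\epsilon'}$ with base $x_i$ whose private vertices are taken off that image by $f'$. Again we have a copy of $C$ in $U$.
\end{proof}

To show that $\Gamma$ is $C$-free we need to know its cliques. The copy of $Y_a$ in an arm is a \emph{cell of index $a$}. The cells through a hub all have the same index. A private vertex lies in one cell, or in two consecutive cells of one arm. The cells through a terminal have indices in
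\[
T=\{1,\ j_0,\ j_0+1,\ j_1,\ j_1+1,\ k\}.
\]

\begin{lemma}\label{cells}
Every clique of $\Delta$ with at least two vertices lies in a cell, and all cells containing it have the same index.
\end{lemma}

\begin{proof}
No two terminals are adjacent. So a clique in $H$ contains a private vertex, lies in the arm of that vertex, and hence lies in a unique cell.

Now let the clique contain $z\in Z_a$. Its other hubs lie in $Z_a$, and each of its vertices lies in a cell of index $a$. It suffices to show that an edge $pq$ of $H$, with both ends adjacent to $z$, lies in a cell of index $a$. No triangle of $H$ contains such an edge, so the clique will then have at most two vertices in $H$.

This is clear if $p,q$ are private. Let $p$ be private, let $q=x_i$, and put $j=j_{\epsilon(i)}$. The cells through $q$ have indices among $1,k,j,j+1,j_0$. If $p$ lies in a cell not containing $q$, the index of that cell is among $2,k-1,j-1,j+2,j_0-1$. These two lists are disjoint, by the conditions on $j_0,j_1$. So $a$ is the index of the cell containing $pq$.
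\end{proof}

\subsection{A special case}

For a chain of triangles, it is enough to count.

\begin{proposition}\label{triangles}
A block path consisting of $\ell\ge25$ triangles is not favorable.
\end{proposition}

\begin{proof}
Take $k=8$, $j_0=3$, $j_1=5$, with flanks consisting of $b,b'\ge8$ triangles, so that $\ell=b+b'+8$. The only hubs are $w$ and $w'$. Each arm has two or four triangles in $H$, and triangles of $H$ in arms with different bases are disjoint. So a chain of triangles in $H$ has length at most $8$.

Consider a chain whose first triangle contains $w$, whose last contains $w'$, and whose other triangles lie in $H$. It has at most $4$ triangles in $H$. This is clear if they lie in one arm. Otherwise the chain is a whole left arm followed by a whole right arm with the same base. The tips must differ, so the left arm is loose, and the count is $2+2$.

Each hub lies in at most two triangles of a chain. Hence a chain inside $\Delta$ has length at most $8+2+4+2+8=24$. A chain using just one flank has length at most $\max(b,b')+15$, and a chain using both has length at most $b+b'+6$. All these numbers are less than $\ell$, so Lemma~\ref{decode} applies.
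\end{proof}

\subsection{Large blocks}

In general there may be very many hubs. They cause little trouble, because all of them are needed for the large blocks. A \emph{slot} of $\Gamma$ is either a large block of a flank, or the family of all cells of index $a$ for a large $Y_a$. The slots correspond to the large blocks of $C$, and we give each slot the order of its block.

\begin{lemma}\label{slots}
An embedding of $C$ in $\Gamma$ takes exactly one large block into each slot, and this block has the order of the slot. So its image is a whole block of a flank, or a whole cell.
\end{lemma}

\begin{proof}
By Lemma~\ref{cells}, every large block goes into a unique slot. Suppose that a slot of order $n$ receives large blocks of orders $n_1,\dots,n_r$, with $r\ge1$.

If $X_1,\dots,X_r$ are nonempty subsets of distinct blocks of a connected graph, then $|\bigcup X_i|\ge1+\sum(|X_i|-1)$. For a slot in a flank, apply this to the blocks themselves. For the slot of $Y_a$, apply it to the parts taken into $Z_a$; these have at least $n_i-2$ vertices, while $|Z_a|=n-2$. In both cases $\sum(n_i-3)\le n-3$. Hence
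\[
\sum(n_i-3)^2\le(n-3)^2,
\]
with equality only if $r=1$ and $n_1=n$. For an empty slot the inequality is strict. Summed over all slots the two sides are equal, so equality holds in every slot.
\end{proof}

\section{Case I: a long run of bridges}

\case{I}{The solid graph $C$ has a proper corridor $F=(Y_1,\dots,Y_k)$ in which $Y_2,\dots,Y_{k-1}$ are bridges, and $\sigma=k-2\ge300$.}

Suppose that $C$ is favorable. As long as both flanks have an edge, no block of $F$ is an end block of $C$. We may then remove the end blocks of least order by Fact~\ref{prune}, and $F$ survives. Repeating this, and using symmetry, we may assume
\[
B=\{w\}.
\]

\begin{construction}
Put $a_0=\lfloor2\sigma/5\rfloor$, $a_1=a_0+15$, and $b_e=\sigma-a_e$ for $e=0,1$. Apply Construction~\ref{con} with $j_e=a_e+1$.
\end{construction}

In $H$, an arm with split $j_e$ is a path from its base to its tip, of length $a_e+1$ for a left arm and $b_e+1$ for a right arm. The graph $H$ has no triangles.

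\begin{lemma}
$\Gamma$ is $C$-free.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{middle} gives an embedding $f$ with $f(Y_k)\subseteq\Delta$. We say that a block \emph{meets} $Z$ if its image does. Every nontrivial block taken into $\Delta$ meets $Z_1$ or $Z_k$. By Lemma~\ref{slots}, each $Z\in\{Z_1,Z_k\}$ is a single vertex or lies in the image of one large block. This has two consequences.
\begin{enumerate}
\item[(1)] Two vertices separated by a bridge of $C$ are not both taken into $Z$.
\item[(2)] At most two triangles of any block path in $C$ meet $Z$.
\end{enumerate}
The main point is the following.
\begin{enumerate}
\item[(3)] There is no block path in $C$, taken into $\Delta$, which consists of a nontrivial block followed by a run of $s$ bridges with $\sigma-8\le s\le\sigma$, where the run either is followed by a nontrivial block or ends at $f^{-1}(w')$.
\end{enumerate}

Suppose there is one. By (1), one end meets $Z_1$, the other meets $Z_k$, and no inner vertex of the run goes to a hub. Take the image of the run and delete its end vertices if they are hubs. We get a path $P$ in $H$, of length between $\sigma-10$ and $\sigma$, whose ends are adjacent to hubs. So each end of $P$ is a tip or a copy of $v_1$ or $v_{k-1}$.

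Cut $P$ at the terminals. There may be a piece of length $1$ at either end. Every other piece runs along an arm from its base to its tip, or to the vertex before the tip. Call these pieces \emph{long}. Their total length is between $\sigma-12$ and $\sigma$. A long piece in a left arm has length $a_e$ or $a_e+1$, which lies between $0.4\sigma-1$ and $0.4\sigma+16$. In a right arm its length is $b_e$ or $b_e+1$, between $0.6\sigma-15$ and $0.6\sigma+2$.

As $\sigma\ge300$, there must be exactly one long piece of each kind. Their splits agree, since $a_1+b_0=\sigma+15$ and $(a_0+1)+(b_1+1)=\sigma-13$. So their lengths are exactly $a_e$ and $b_e$. Thus $P$ has length $\sigma$ and is the image of the whole run. It joins a copy of $v_1$ to a copy of $v_{k-1}$ through the common base of two arms with the same split.

In particular $P$ does not end at $w'$, so the run lies between two nontrivial blocks. These go into the cells of index $1$ and $k$ of the two arms. Each image contains the tip of its arm. This is clear if the image is the whole cell. Otherwise the hubs of the cell lie in the image of another block, so our image contains at most one hub and needs both remaining vertices. By $(*)$, two disjoint blocks now have intersecting images. This proves (3).

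By (3), $f(F)\not\subseteq\Delta$. Go along $F$ from $Y_k$ toward $Y_1$, and let $q$ be the vertex at which the image leaves $\Delta$. Then $f(q)=w'$. Beyond $q$ there are $t\ge0$ bridges and the block $Y_1$. These go into $B'$, and all other blocks of $C$ go into $\Delta$. By Lemma~\ref{slots}, $f(Y_1)$ is a whole block $Y^*$ of $B'$, and no other block of $B'$ is large.

Let $\Pi$ be the block path in $C$ from $Y_k$ to $Y^*$. It is taken into $\Delta$. By (2) it has at most four triangles, and by (1) its bridges form at most one run, of length $\tau\ge0$. The $t$ bridges beyond $q$ go onto a path in $B'$ from $w'$ to $Y^*$. This path uses every bridge of $\Pi$ and at most two edges of each triangle. Hence
\[
\tau\le t\le\tau+8 .
\]

If $\tau=0$, then $Y_k$ and the $\sigma-t$ bridges leading to $q$ contradict (3). If $\tau>0$, then by (1) one of the two nontrivial blocks next to the run in $\Pi$ meets $Z_k$. As $f(q)\in Z_k$ too, (1) shows that no bridge of $F$ separates $q$ from $\Pi$. Thus $t=\sigma$, and so $\sigma-8\le\tau\le\sigma$. Now the run in $\Pi$ contradicts (3).
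\end{proof}

With Lemma~\ref{decode}, this gives the following.

\begin{proposition}\label{I}
In Case I, the graph $C$ is not favorable.
\end{proposition}

\section{Case II: bridges and triangles}

Once $C$ has bridges, a copy of part of $C$ may travel from one terminal to the next without using a hub. We prevent this by making each end of $F$ adjoin a run of bridges of the greatest available length.

\case{II}{For some $\sigma\ge0$, the solid graph $C$ has a corridor $F^+$ with no large blocks and no $\sigma+1$ consecutive bridges. It has a proper segment $F=(Y_1,\dots,Y_k)$ with $k\ge4\sigma+14$, in which $Y_2,\dots,Y_{\sigma+1}$ and $Y_{k-\sigma},\dots,Y_{k-1}$ are bridges. There are more than $6k+4$ triangles of $F^+$ on each side of $F$.}

\begin{construction}
Apply Construction~\ref{con} with $j_0=2\sigma+6$ and $j_1=k-2\sigma-6$.
\end{construction}

The only hubs are $w$ and $w'$, and every arm has at most $|F|-2\sigma-6$ vertices. The \emph{joint} of an arm is its copy of the edge $\alpha v_1$ or $\beta v_{k-1}$. No triangle of $H$ contains a joint. A path in $H$ which enters an arm from its tip must use the joint and at least $\sigma$ more edges before it reaches a triangle of $H$.

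\begin{lemma}\label{star}
Suppose that a segment of $F^+$ is embedded in $H$. Then the part from its first triangle to its last uses no joint, and lies in at most two arms, which have a common base. A segment of $F^+$ embedded in $\Delta$ has at most $6k+4$ triangles.
\end{lemma}

\begin{proof}
A run of bridges between two triangles has length at most $\sigma$, so it cannot use a joint. When the joints are deleted from $H$, each component with an edge consists of the remains of the arms with one base $x_i$. These meet only in $x_i$, which lies in at most two blocks of the segment. This proves the first statement, and bounds the number of triangles by $2k$.

For a segment embedded in $\Delta$, at most four blocks contain a hub, and the other blocks form at most three segments in $H$.
\end{proof}

\begin{lemma}
$\Gamma$ is $C$-free.
\end{lemma}

\begin{proof}
Otherwise take $f$ and $M$ as in Lemma~\ref{middle}. By Lemma~\ref{star}, $M$ contains neither end block of $F^+$. Identify $M$ with its image. Then it runs from $w$ to $w'$ in $\Delta$, and
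\[
|M|\ge|F|.
\]
Let $M^\circ\subseteq H$ consist of the blocks of $M$ other than the two end blocks. It contains a triangle, since otherwise $|M|\le\sigma+5$. Let $x_i$ be the common base given by Lemma~\ref{star}.

Consider the end of $M$ at $w$. Let $u_1,\dots,u_t$ be the path of bridges from the first block of $M$ to the first triangle of $M^\circ$. Here $0\le t-1\le\sigma$, and $u_1$ is adjacent to $w$.

Suppose that this path contains a terminal. After its last terminal it uses no joint, being too short for that. So this terminal is $x_i$. Then $M$ cannot pass through $x_i$ later, and the part from the first to the last triangle of $M^\circ$ lies in a single arm. At most $\sigma+2$ vertices of $M$ lie on either side of this part. This gives $|M|\le|F|-2$, a contradiction.

So the path contains no terminal, and stays in one left arm. It cannot start at the tip of a loose arm, again because it is too short. Hence $u_1$ is the copy of $v_1$, and $t-1=\sigma$. The first block of $M$ is therefore not a bridge, and must be the cell of index $1$ of this arm.

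In the same way, the last block of $M$ is the cell of index $k$ of a right arm. Both arms have base $x_i$, and by Lemma~\ref{star} their union contains $M$. If the left arm is loose, this union has fewer than $|F|$ vertices. If it is not, the splits agree, and by $(*)$ the two end blocks of $M$ intersect. Both alternatives are impossible.
\end{proof}

Again Lemma~\ref{decode} applies.

\begin{proposition}\label{II}
In Case II, the graph $C$ is not favorable.
\end{proposition}

\section{Case III: many large blocks}

Here the orders of the blocks are arbitrary, and counting vertices is of no use. We count blocks instead. A copy of $C$ must visit every slot, and it has too few blocks to afford a detour.

\case{III}{For some $\rho\ge0$, the solid graph $C$ has a corridor $F^+$ in which any $\rho+1$ consecutive blocks include a large one. It has a segment $F=(Y_1,\dots,Y_k)$ with $Y_1,Y_k$ large and $k\ge6\rho+33$. There are more than $k$ large blocks of $F^+$ on each side of $F$.}

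\begin{construction}
Apply Construction~\ref{con} with $j_0=2\rho+11$ and $j_1=2j_0$.
\end{construction}

The indices fall into three intervals $[1,j_0]$, $[j_0+1,j_1]$ and $[j_1+1,k]$. Each has at least $2\rho+9$ interior points, and their six endpoints form the set $T$.

\begin{lemma}
$\Gamma$ is $C$-free.
\end{lemma}

\begin{proof}
Otherwise take $f$ and $M$ as in Lemma~\ref{middle}. By Lemma~\ref{slots}, at most $k$ large blocks go into $\Delta$. So $F^+$ has large blocks outside $M$ on both sides. Hence the image of $M$ runs from $w$ to $w'$, and $M$ contains every block taken into $\Delta$. Let $n$ be the length of $M$. We claim first that
\begin{equation}
n\le k. \tag{1}
\end{equation}

Call a block of $C$ \emph{essential} if it lies on a block path whose end blocks are large. All blocks of $F$ and of $M$ are essential. An essential block $Y$ of $B$ lies on the block path from $Y_1$ to a large block $Y'$ of $B$. By Lemma~\ref{slots}, both $Y'$ and some cell of index $1$ are images of large blocks. A shortest path in $C$ between these two large blocks runs through essential blocks. If $Y\ne Y'$, its image must use an edge of $Y$. So in every case some essential block is taken into $Y$.

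The same holds for $B'$. Thus the number of essential blocks taken into $B\cup B'$ is at least the number of essential blocks outside $F$. This proves (1).

By Lemma~\ref{cells}, the images of the blocks of $M$ have well-defined indices $a_1,\dots,a_n$, listed from $w$ to $w'$. We view these as a walk. It starts at $1$ and ends at $k$. Consecutive terms differ by at most $1$, unless both lie in $T$. By Lemma~\ref{slots}, the walk visits every $a$ for which $Y_a$ is large. We claim next:
\begin{equation}
\text{The walk visits each index exactly once, and it begins with $1,2$.} \tag{2}
\end{equation}

Consider one of the three intervals, with $m$ interior points. Say that the walk \emph{crosses} it if it passes from one endpoint to the other through the interior. In that case it makes at least $m$ visits to the interior.

If it does not cross, every excursion into the interior returns to the endpoint it came from. Let the deepest excursions from the two endpoints have depths $d,d'\ge0$. The unvisited indices are consecutive and none belongs to a large block, so $d+d'\ge m-\rho$. The number of visits to the interior is then at least
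\[
(2d-1)+(2d'-1)\ge2(m-\rho)-2\ge m+7 .
\]
The three interiors have $k-6$ points in all. So by (1), all three intervals are crossed. Then every index is visited, and by (1) it is visited just once. The crossing of the first interval must start at $a_1=1$. This proves (2).

By (2), consecutive blocks of $f(M)$ never share a hub. The first two share a copy of $v_1$ in some left arm, with split $j$ say. At a private vertex, $f(M)$ can only continue in the same arm. So it follows this arm through the indices $1,\dots,j$, and leaves it at its base $x_i$.

The next block does not have index $1$, which has been used, or index $k$, which must come last. So it lies in an arm with base $x_i$. This is not a left arm, since $f(M)$ would have to follow that arm downward until an index was repeated. Hence it is a right arm, and $f(M)$ follows it to the end. Since each index occurs once, its split is also $j$.

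By Lemma~\ref{slots}, the first and last blocks of $f(M)$ are the whole cells of index $1$ and $k$ of these two arms. By $(*)$ they intersect, a contradiction.
\end{proof}

A last application of Lemma~\ref{decode} gives the following.

\begin{proposition}\label{III}
In Case III, the graph $C$ is not favorable.
\end{proposition}

\section{The Finiteness Theorem}

\subsection{Assembling the cases}

\begin{proof}[Proof of Theorem~\ref{main}]
All corridors considered here lie in favorable solid graphs. We first show, by induction on $\sigma$, that there is a bound $N_\sigma$ on the length of a corridor with no large blocks and no $\sigma+1$ consecutive bridges.

For $\sigma=0$ the corridor consists of triangles. If it is long enough, its middle $14$ triangles put us in Case II, contrary to Proposition~\ref{II}.

Let $\sigma\ge1$. By induction, any $N_{\sigma-1}+1$ consecutive blocks of such a corridor include $\sigma$ consecutive bridges. Away from the ends of the corridor, such a run has a triangle on each side. So near the middle of a long corridor we can choose a segment $F$ which begins with a triangle followed by $\sigma$ bridges, and ends with $\sigma$ bridges followed by a triangle. We can take its length $k$ to be at least $4\sigma+14$, and bounded above in terms of $\sigma$ and $N_{\sigma-1}$. Any $\sigma+1$ consecutive blocks include a triangle. So if the corridor is longer than a bound depending only on $\sigma$, there are more than $6k+4$ triangles on each side of $F$. This is Case II again, and the induction is complete.

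Now let $F^+$ be any proper corridor. By Proposition~\ref{I} it has no $300$ consecutive bridges. Hence, with $\rho=N_{299}$, any $\rho+1$ consecutive blocks include a large one. If $F^+$ is long, choose near its middle a segment $F$ with large end blocks and with length between $6\rho+33$ and $7\rho+33$. If $F^+$ is longer than a bound depending only on $\rho$, this puts us in Case III, contrary to Proposition~\ref{III}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $C$ be favorable and pathlike. We may assume that it contains a cycle. Its $2$-core is a block path with nontrivial end blocks. This is favorable, by repeated use of Fact~\ref{prune} with $n=2$, and hence solid, by Fact~\ref{solidity}. It is a proper corridor in itself, so Theorem~\ref{main} applies.
\end{proof}

\subsection{Constraints which branch}

\begin{proof}[Proof of Theorem~\ref{log}]
Let $F$ be a block path in $C$ of length $k>c$, with nontrivial end blocks and with end vertices $v_0,v_k$. Let $B$ consist of $v_0$ and the corners rooted there which contain no block of $F$. Define $B'$ in the same way at $v_k$. A \emph{side corner} is a corner which is rooted at some other vertex of $F$ and contains no block of $F$.

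We claim that some side corner has order at least $m=\min(|B|,|B'|)$. If not, prune the corners of order less than $m$. This removes all side corners. It leaves $F$ intact, since a corner which contains a block of $F$ also contains $B$ or $B'$. So $F$ becomes a proper corridor in a favorable solid graph, contrary to Theorem~\ref{main}.

Now take a block path with $N$ nontrivial blocks. Choose in it successive segments $F_1,\dots,F_t$ with no block in common, where $t=\lfloor N/(c+1)\rfloor$, each having nontrivial end blocks and $c+1$ nontrivial blocks in all. As end vertices, use the cut vertices of the given path wherever there are any. Let $B_s,B'_s$ be the parts at the two ends of $F_s$. Then $|B_s|$ increases with $s$, and $|B'_s|$ decreases.

If $s<t$ and $|B_s|\le|B'_s|$, then $B_{s+1}$ contains $B_s$ and a disjoint side corner at least as large. So $|B_{s+1}|\ge2|B_s|$. Hence at most $\log_2n+1$ values of $s$ satisfy $|B_s|\le|B'_s|$. By symmetry $t\le2\log_2n+2$, and so
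\[
N<(c+1)(2\log_2n+3).\qedhere
\]
\end{proof}

If the Pathlike Conjecture holds, Theorem~\ref{finite} applies to every favorable graph. The classification problem for one constraint then concerns a line of at most $c$ complete graphs, and its only unbounded parameters are the orders of these graphs and the trees hanging from them. It would be useful to know the true value of $c$, and in particular the length of the longest favorable chain of triangles. By \cite{kom} and Proposition~\ref{triangles}, that length lies between $2$ and $24$.

\end{document}
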